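\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\sect}[1]{\par\bigskip\centerline{\sc #1}\smallskip}
\newcommand{\no}[1]{\par\medskip{\bf (#1).}\ }
\newcommand{\pf}{\par\smallskip{\bf Proof.}\ }
\newcommand{\qed}{\ {\bf q.e.d.}}
\begin{document}
\title{Triple points of the theta divisor and the global Torelli theorem for Verra threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{0. Introduction}

\no{0.1}
We prove the Torelli theorem for every smooth member of the family 2-6 of complex Fano threefolds (see [MM]). This family consists of
\begin{itemize}
\item the {\it ordinary} Verra threefolds: smooth divisors of bidegree $(2,2)$ in $W=\PP^2\times\PP^2$;
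\item the {\it special} Verra threefolds: double coverings of the flag threefold $Y\subset W$, branched along a smooth surface $S\in|\OO_Y(2,2)|$.
\end{itemize}
Such a threefold $X$ has a 9-dimensional intermediate jacobian $(J(X),\Theta)$. Our main result is the following (see Theorem 5.6).

\smallskip
{\sl Two Verra threefolds with isomorphic principally polarized intermediate jacobians are isomorphic. Up to sign, each isomorphism of the polarized jacobians is induced by an isomorphism of the threefolds.}

\no{0.2}
The closest earlier result is due to Iliev [I, Theorem 6.6]. He recovers a {\it general ordinary} $X$ from the quadric tangent cones of $\Theta$ along a 3-dimensional component of its singular locus. His proof uses the work of Verra [Ve], who showed that the Prym map has degree two on plane sextics. The generality assumption has passed into later applications (see [GRZ, Remark 5.5]). For very general special threefolds, a categorical Torelli theorem is proved in [JM].

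Here nothing is assumed beyond smoothness. In particular, the discriminant sextics of the two conic bundles on $X$ may be singular or reducible.

\no{0.3}
We do not extend Iliev's description by quadrics. Instead we use the {\it triple} points of $\Theta$. In section 2 we find all of them, and in section 3 we compute their cubic tangent cones. In section 4 we show that such a cone contains at most two 5-planes spanned by its singular points. In section 5 these 5-planes give back the Segre variety (or a cone over $Y$), and then $X$. Section 6 contains two applications: birational Verra threefolds are isomorphic, and the fibers of the Prym map on smooth plane sextics are determined at all pairs $(\Delta,\eta)$ with $H^0(\eta(1))=0$.

\no{0.4}
Reconstruction from a triple point is the method of Mumford and Beauville for the cubic threefold ([M2], [B4]). Our triple points form one of the special surfaces of [B3]. These surfaces were studied for plane sextics in [DIM], and Debarre [De] used the singularities of theta divisors of Prym varieties of plane curves to prove the Torelli theorem for intersections of three quadrics. For a smooth base curve, the multiplicities of a Prym theta divisor are given by [SV1] and [CM]. The Pfaffian equation in (1.4) goes back to [M1] (see also [SV2]), and we evaluate its second order terms by obstructions, as in [CMF] and [CM]. The new points are the bound (2.2) and the resulting classification, the equation of the tangent cone, and the reconstruction.

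\sect{1. Preliminaries}

\no{1.1} {\it One equation for the two types.}

\no{1.1.1}
Let $W=\PP(A)\times\PP(B)$, where $A$ and $B$ are 3-spaces with coordinates $x_0,x_1,x_2$ and $y_0,y_1,y_2$. We attach to $X$ a polynomial
$$F(x,y,w)=f(x,y)+2w\,h(x,y)+\varepsilon w^2,$$
with $f$ of bidegree $(2,2)$ and $h$ bilinear, as follows.

If $X$ is ordinary, then $X=\{f=0\}$, $h=0$ and $\varepsilon=1$.

If $X$ is special, then $h$ has rank 3, $Y=\{h=0\}$, $S=\{h=f=0\}$ and $\varepsilon=0$. The threefold is given over $Y$ by $\zeta^2=f$.

In both cases the smoothness of $X$ is equivalent to:

\smallskip
{\bf (*)} {\sl $F$ has no critical point with $x\ne0$ and $y\ne0$.}
\smallskip

For fixed $x$, $F$ is a quadratic form in $(y,w)$. Let $M(x)$ be its symmetric $4\times4$ matrix.

\no{1.1.2}
Write the vectors of $(A\otimes B)\oplus\CC o$ as $v=z+wo$, where $z$ is a $3\times3$ matrix. A {\it lift} of $F$ is a symmetric bilinear form $Q$ on this space such that $Q(v,v)=F(x,y,w)$ for $v=x\otimes y+wo$. Lifts exist, and one may add to a lift any combination of the $2\times2$ minors of $z$. For each lift, $Q(v,o)=h(z)+\varepsilon w$. Put
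$$V=\{v: Q(v,o)=0\},\qquad \dim V=9,$$
$$W_X=\{[v]\in\PP(V):\operatorname{rank}z\le1\},\qquad T_X=\{[v]\in W_X: Q(v,v)=0\}.$$
If $X$ is ordinary, $T_X\subset W_X$ is the Segre image of $X\subset W$. If $X$ is special, $T_X\subset W_X$ are the cones with vertex $[o]$ over $S\subset Y\subset\PP^7$. In both cases $T_X$ and $W_X$ are irreducible and span $\PP(V)$.

\no{1.1.3}
For non-zero $\ell\in A^*$ and $m\in B^*$, denote the contractions of $z$ by $\ell z\in B$, $zm\in A$ and $\ell zm\in\CC$. Put
$$V_\ell=\{v\in V:\ell z=0\},\qquad V^m=\{v\in V: zm=0\}.$$
A non-zero tensor of rank $\le2$ in $A^*\otimes B^*$ is a non-zero linear form on $V$; in the special case this holds because $h$ has rank 3. Hence
$$\dim V_\ell=\dim V^m=6,\qquad \dim (V_\ell\cap V^m)=4,$$
and $V_\ell+V^m$ is the hyperplane $\ell zm=0$. For the same reason $V_\ell$ determines $[\ell]$, and $V^m$ determines $[m]$.

\no{1.2} {\it The discriminant pair.}

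\no{1.2.1}
The projections $p_1:X\to\PP(A)$ and $p_2:X\to\PP(B)$ are flat conic bundles. (If an ordinary $X$ contained a plane $\{x\}\times\PP(B)$, it would be singular at the common zeros of two conics in that plane.) We work with $p_1$ unless otherwise stated. Its discriminant is the sextic $\Delta$ with equation $\Delta(x)=\det M(x)$.

Let $\pi:\tD\to\Delta$ be the double covering defined by the components of the singular fibers, and let $\sigma$ be its involution. By [B1, ch.\,I], both curves are at most nodal. The fixed points of $\sigma$ are the nodes of $\tD$; they are the points above the nodes of $\Delta$, and $\sigma$ preserves both branches at each of them.

Put $N=\pi^*\OO(1)$ and $\pi_*\OO_{\tD}=\OO_\Delta\oplus\eta$. Then $H^0(\eta(k))$ is the space of anti-invariant sections of $N^k$. We write $s^\sigma$ for $\sigma^*s$. We shall use the following fact.

\smallskip
{\bf (*)} {\sl An anti-invariant rational section of $N^k$ with regular square is regular.}
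\smallskip

Indeed, it is regular on the normalization. Being anti-invariant, it vanishes at the points above the nodes, so it descends to $\tD$.

\no{1.2.2}
Let $x$ represent a smooth point of $\Delta$. In the ordinary case $f(x,\cdot)=\lambda\lambda'$, and a point of $\tD$ above $x$ is an ordering of these two linear forms. Attach to it the vector product $y=\lambda\times\lambda'\in B$. In the special case $f(x,\cdot)\equiv\lambda^2$ modulo $h(x,\cdot)$, and a point of $\tD$ is a choice of the sign of $\lambda$. Attach to it $y=\lambda\times h(x,\cdot)$.

In both cases $y$ extends uniquely to a vector $n=(y,w)\in\ker M(x)$. After multiplication by a fixed constant,
$$n\,{}^tn=\operatorname{adj}M(x),\qquad n^\sigma=-n.$$
Thus $y_j\in H^0(\eta(2))$ and $w\in H^0(\eta(3))$. These sections give an exact sequence on $\PP(A)$:
$$0\to\OO(-2)^3\oplus\OO(-1)\xrightarrow{\ M\ }\OO^3\oplus\OO(-1)\to\eta(2)\to0.$$
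At a node of $\Delta$, exactness follows from the local form $M\sim\operatorname{diag}(1,1,\xi_1,\xi_2)$. There $\tD$ is obtained by adjoining square roots of the local coordinates $\xi_1,\xi_2$, with product zero. We draw three consequences.

\smallskip
{\bf (a).} {\sl $H^0(\eta(k))=0$ for $k\le1$, $\ H^0(\eta(2))=B^*$, and $H^0(\eta(3))=V^*$.}

{\bf (b).} {\sl Each component of $\tD$ is $\sigma$-stable. Hence $ss^\sigma\ne0$ for each non-zero section $s$ of a line bundle on $\tD$.}

{\bf (c).} {\sl Each component of $\Delta$ has even degree.}
\smallskip

Here (a) is read off from the sequence. If $\Delta$ is smooth, (b) follows from $H^0(\eta)=0$; otherwise each component passes through a node. Finally, the normalization of a component of degree $d$ with $\delta$ nodes has a double covering with $d(6-d)+2\delta$ branch points. This number is even, which gives (c).

\no{1.2.3}
Let $p=[a]$ be a smooth point of $\Delta$. Evaluation of $H^0(\eta(3))=V^*$ at $p$ defines the line
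$$\Lambda_p=\{a\otimes b+wo:\ (b,w)\in\ker M(a)\}\subset V.$$
These lines are the points of the Prym-canonical curve. The restriction of a lift $Q$ to $(a\otimes B)\oplus\CC o$ has matrix $M(a)$. Therefore
\begin{equation}\label{orth}
Q\big(\Lambda_p,\ (a\otimes B)\oplus\CC o\big)=0.
\end{equation}
Call $\xi\in A^*$ {\it transversal} if the line $\xi=0$ meets $\Delta$ in six distinct points $p_1,\dots,p_6$. In this case
\begin{equation}\label{six}
V_\xi=\Lambda_{p_1}\oplus\dots\oplus\Lambda_{p_6}.
\end{equation}
Indeed, the sections of $\eta(3)$ vanishing at these points form $\xi\cdot H^0(\eta(2))=\xi\otimes B^*$, whose annihilator is the 6-space $V_\xi$.

\no{1.3} {\it The intermediate jacobian.}

We use the following theorems of Beauville ([B1, Th.\,2.1], [B2, \S3]). The family of lines parameterized by $\tD$ identifies $J(X)$, with its polarization, with the Prym variety of $\pi$. The set
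$$P=\{L\in\operatorname{Pic}\tD:\ \Nm L\cong\omega_\Delta,\ h^0(L)\ \text{even}\}$$
is a torsor under this Prym variety. The determinantal divisor $\{h^0(L)>0\}$ on $P$ equals $2\Theta$. If $\Nm L\cong\omega_\Delta$ and $q$ is a smooth point, then $h^0(L)$ and $h^0(L(q-\sigma q))$ have opposite parity.

We identify $\omega_\Delta=\OO_\Delta(3)$ and $\omega_{\tD}=N^3$ by the Poincar\'e residue, which is $\varpi=dx_2/(\partial\Delta/\partial x_1)$ in the chart $x_0=1$. By (1.2.2)(a), the tangent space of $P$ at each point is $V$.

\no{1.4} {\it The local equation of $\Theta$.}

Let $L\in\Theta$ and $\Gamma=H^0(L)$, and fix an isomorphism $\Nm L\cong\omega_\Delta$. For $s,t\in\Gamma$, split $st^\sigma\in H^0(N^3)$ into its invariant and anti-invariant parts:
$$st^\sigma=c(s,t)+\langle s,t\rangle,\qquad c(s,t)\in S^3A^*,\quad\langle s,t\rangle\in V^*.$$
The pairing $c$ is symmetric, and $\langle\ ,\ \rangle$ is skew. On $\tD$ we have
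\begin{equation}\label{gram}
c(s,s)c(t,t)-c(s,t)^2=-\langle s,t\rangle^2.
\end{equation}
Let $\varphi$ be an anti-invariant collection of germs of meromorphic functions at a finite $\sigma$-stable set of smooth points of $\tD$. We say that $\varphi$ {\it represents} $v\in V$ if $\alpha(v)=\sum\Res(\varphi\alpha\varpi)$ for all $\alpha\in V^*$. Each $v$ can be so represented.

\no{1.4.1} {\bf Lemma.}
{\sl Near $L$, the divisor $\Theta$ has an equation $\Pf\Omega=0$, where $\Omega$ is a holomorphic family of skew forms on $\Gamma$. Its expansion $\Omega=\Omega_1+\Omega_2+\cdots$ in the flat coordinate $v\in V$ centered at $L$ satisfies:

{\rm(i)} $\Omega_1(v)(s,t)=\langle s,t\rangle(v)$;

{\rm(ii)} if $\varphi$ represents $v$, if $s,t\in\ker\Omega_1(v)$, and if the germs $\varphi s$ are holomorphic, then $\Omega_2(v)(s,t)=\frac12\sum\Res(\varphi^2st^\sigma\varpi)$.}

\pf
Let ${\cal L}$ be a Poincar\'e bundle over a small neighborhood of $L$ in $P$, with an isomorphism $\Nm{\cal L}\cong\omega_\Delta$ extending the given one. Let $D$ be a $\sigma$-stable effective divisor of smooth points, of large degree on each component. Denote by $E,E_1,E_2$ the direct images of ${\cal L}(D)/{\cal L}(-D)$, of ${\cal L}(D)$, and of ${\cal L}/{\cal L}(-D)$.

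The form $\sum_D\Res(st^\sigma\varpi)$ on $E$ is symmetric and non-degenerate. Both $E_1$ and $E_2$ are maximal isotropic subbundles; for $E_1$ this is the residue theorem. The complex $E_1\to E/E_2$ computes the cohomology of ${\cal L}$ after any base change.

At the point $L$ we have $E_1\cap E_2=\Gamma$. Extend $\Gamma$ to a trivial subbundle of $E_2$. Write $E_2=\Gamma\oplus G$ and $E=\Gamma\oplus G\oplus\Gamma^*\oplus G^*$, with $\Gamma^*\oplus G^*$ isotropic. At $L$, a vector of $E_1\cap(\Gamma^*\oplus G)$ is orthogonal to $\Gamma$, so it lies in $G$, so it is zero. Hence, near $L$, $E_1$ is the graph of a skew map $\Gamma\oplus G^*\to\Gamma^*\oplus G$.

Let $\Omega:\Gamma\to\Gamma^*$ be the corresponding block; it vanishes at $L$. The map $E_1\to E/E_2$ is block triangular, with diagonal blocks $\Omega$ and the identity. So $\Omega$ also computes the cohomology, and $\det\Omega=(\Pf\Omega)^2$ defines $2\Theta$. The resulting identification $H^1(L)=\Gamma^*$ is the residue pairing.

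Let $\varphi$ represent $v$. The bundle $L_\tau$ with coordinate $\tau v$ is the sheaf of those meromorphic sections $s$ of $L$ for which $e^{\tau\varphi}s$ is regular at the chosen points and $s$ is regular elsewhere. Here we work modulo $\tau^3$, with the signs of the standard identifications fixed accordingly.

The obstruction $\Omega_1(v)s\in H^1(L)$ to extending $s$ modulo $\tau^2$ is the class of the principal part of $\varphi s$. The residues of $\varphi\,c(s,t)\varpi$ cancel in pairs, which proves (i). If $\varphi s$ is holomorphic, then $s$ itself is a section modulo $\tau^2$. The obstruction to extending this section modulo $\tau^3$ is the principal part of $\frac12\varphi^2s$. In terms of the complex, the same obstruction is $\Omega_2(v)s+\Omega_1(v)s'$ for some $s'\in\Gamma$. Pairing with $t\in\ker\Omega_1(v)$ gives (ii).\qed

\sect{2. The points of multiplicity at least three}

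\no{2.1} {\it The matrix of cubics.}

Let $L\in\Theta$ and $\Gamma=H^0(L)$. We study $\Gamma$ by regarding $c$ as a matrix of forms on the whole plane $\PP(A)$.

\no{2.1.1}
Let $s\in\Gamma$ be non-zero. By (1.2.2)(b), the cubic $c(s,s)$ is non-zero. If $s$ vanishes above a component of $\Delta$, the equation of that component divides $c(s,t)$ for all $t$. By (1.2.2)(c), {\sl $s$ vanishes above at most one component, and that component is a conic.}

\no{2.1.2}
Let $U\subset\Gamma$ be a non-zero subspace. Let $C(x):U\to U^*$ be the symmetric matrix of cubics defined by $c$, and let $\rho$ be its rank at a general $x\in A$. Then $\wedge^\rho C$ is a symmetric matrix of rank one. By unique factorization,
$$\wedge^\rho C=g\cdot\alpha\otimes\alpha,\qquad \deg g=3\rho-2e.$$
Here $g\ne0$ is a form, and $\alpha:A\to\wedge^\rho U^*$ is given by forms of degree $e$ with no common factor. We have:

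\smallskip
{\bf (a).} {\sl If $C$ has rank $\le j\le\rho$ along $\Delta$, then $\Delta^{\rho-j}$ divides $g$.}

{\bf (b).} {\sl If $e=0$, then $\dim U=\rho$. If $e=1$, then $\dim U\le\rho+2$.}
\smallskip

To see (a), diagonalize $C$ over the local ring of the plane along each component of $\Delta$.

For (b), note that for general $x$ the vector $\alpha(x)$ is the Pl\"ucker vector of the image of $C(x)$. These images span $U^*$, by (2.1.1). If $e=0$, they all coincide. If $e=1$, they lie on a linear subvariety of dimension $\le2$ of the Grassmannian. The members of such a linear family either lie in a fixed space of dimension $\rho+1$, or contain a fixed space of dimension $\rho-1$. In the second case they span a space of dimension at most $(\rho-1)+3$.

\no{2.2} {\bf Lemma.} {\sl $h^0(L)\le4$ for each $L\in P$.}

\pf
Take $U=\Gamma$. Since $2c(s,t)=st^\sigma+s^\sigma t$, the matrix $C$ has rank $\le2$ along $\Delta$.

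If $\rho\ge3$, then $3\rho-2e\ge6(\rho-2)$ by (2.1.2)(a). So either $\rho=4$ and $e=0$, or $\rho=3$ and $e\le1$. If $\rho=1$, then $e\le1$ because $\deg g\ge0$.

Let $\rho=2$. Choose $s,t$ such that the form $\alpha(s\wedge t)$ vanishes on no component of $\Delta$. By (\ref{gram}), the anti-invariant rational section $\mu=\langle s,t\rangle/\alpha(s\wedge t)$ satisfies $\mu^2=-g$. By (1.2.1)(*), $\mu\in H^0(\eta(3-e))$. If $e\ge2$, then $\mu=0$ by (1.2.2)(a). Then the non-zero form $g$, of degree $\le2$, vanishes on $\Delta$, which is absurd. So $e\le1$.

In all cases (2.1.2)(b) gives $\dim\Gamma\le5$, and $\dim\Gamma$ is even.\qed

\no{2.3} {\bf Lemma.}
{\sl Let $U\subset\Gamma$ be isotropic for $\langle\ ,\ \rangle$, with $\dim U\ge3$. Then $U=A^*\cdot r$ for a section $r\in H^0(L\otimes N^{-1})$. In particular $\dim U=3$.}

\pf
By (\ref{gram}), $C$ has rank $\le1$ along $\Delta$. Hence $3\rho-2e\ge6(\rho-1)$. If $\rho\ge2$, this gives $\rho=2$ and $e=0$, so $\dim U=2$. Therefore $\rho=1$, $e=1$ and $\dim U=3$.

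Thus $g$ is a linear form, and there is an isomorphism $A^*\to U$, $\xi\mapsto s_\xi$, such that $s_\xi s_{\xi'}^\sigma=g\xi\xi'$. The section $u=\xi's_\xi-\xi s_{\xi'}$ satisfies $uu^\sigma=0$, so $u=0$. Therefore the sections $s_{x_i}/x_i$ glue to a section $r$ of $L\otimes N^{-1}$.\qed

\no{2.4} {\bf Proposition.}
{\sl A point $L\in\Theta$ has multiplicity $\ge3$ if and only if $L\otimes N^{-1}$ has a section $r\ne0$. In this case $\Gamma=A^*r\oplus\CC t$ for some $t$, and
$$\ell=rr^\sigma\in A^*,\qquad m=\tfrac12(rt^\sigma-r^\sigma t)\in H^0(\eta(2))=B^*$$
are non-zero.}

\pf
Suppose that $r$ exists. Then $\ell\ne0$. Since $\Delta$ contains no line, $r$ vanishes on no component. So $A^*r$ is an isotropic 3-space, and $\dim\Gamma=4$ by (2.2). Hence $\Pf\Omega_1=0$, and the multiplicity is at least 3. We have $\langle\xi r,t\rangle=\xi m$ for $\xi\in A^*$. If $m=0$, then $\Gamma$ is isotropic, contrary to (2.3).

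Conversely, let the multiplicity be at least 3. By (2.2) there are two cases.

\smallskip
{\sl Case 1: $\dim\Gamma=2$.} Then $\Omega_1=\Omega_2=0$. We claim that there is a component of $\Delta$ above which no non-zero section vanishes. Otherwise, by (2.1.1), $\Delta$ is a union of three conics $q_i$, and there are pairwise independent sections $s_1,s_2,s_3$ with $s_i$ vanishing above $q_i$. For $i=2,3$ the cubic $c(s_1,s_i)$ is divisible by $q_1q_i$, so it is zero. Then $c(s_1,s_1)=0$, a contradiction.

On such a component, the ratio $s/t$ of two basis vectors is non-constant. It is $\sigma$-invariant, because $\langle s,t\rangle=0$. Let $p$ be a general point of the component and $u$ a local coordinate at $p$. After subtracting a multiple of $t$, we may assume that $s$ has simple zeros at both points above $p$, while $t$ does not vanish there. Take $\varphi=\pm1/u$ at these two points. The invariant form $st^\sigma\varpi$ has simple zeros there, so the two residues in (1.4.1)(ii) are equal and non-zero. This contradicts $\Omega_2=0$.

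\smallskip
{\sl Case 2: $\dim\Gamma=4$.} The forms $\Omega_1(v)$ fill a linear subspace of the Pl\"ucker quadric in $\wedge^2\Gamma^*$. So they have either a common isotropic 3-space or a common kernel vector $s\ne0$. In the first case (2.3) gives $r$.

The second case cannot occur. If $s$ vanishes on no component, then all the ratios $t/s$ are invariant. So $\Gamma$ is isotropic, contrary to (2.3). If $s$ vanishes above a conic $q$, then $t\mapsto c(s,t)/q$ is a linear map $\Gamma\to A^*$. A non-zero $t$ in its kernel satisfies $st^\sigma=0$. So $t$ vanishes above the residual quartic, contrary to (2.1.1).\qed

\no{2.5}
Each transversal $\ell$ occurs in (2.4), up to a scalar. Indeed, choose one point $q_i\in\tD$ above each of the six points of $\Delta$ on the line $\ell=0$. Then $L=N(q_1+\dots+q_6)$ has norm $\omega_\Delta$. By (1.3), half of the 64 choices give $L\in P$.

\sect{3. The cubic tangent cones}

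\no{3.0}
For non-zero $\ell\in A^*$, $m\in B^*$ and a lift $Q$, define a cubic form on $V$ by
$$K^Q_{\ell,m}(v)=2\,Q(v,\ zm\otimes\ell z)-(\ell zm)\,Q(v,v),\qquad v=z+wo.$$

\no{3.1} {\bf Theorem.}
{\sl Let $X$ be any Verra threefold. Then $\Theta$ has no point of multiplicity greater than $3$. Its triple points are the $L\in P$ with $H^0(L\otimes N^{-1})\ne0$. The tangent cone at such a point has equation $K^Q_{\ell,m}=0$, where $\ell,m$ are as in {\rm(2.4)} and $Q$ is a lift of $F$ depending on $L$.}

\smallskip
The proof occupies (3.2)--(3.4). Fix $L,r,t,\ell,m$ as in (2.4). Let $\kappa$ be the cubic term of $\Pf\Omega$, computed in the basis $x_0r,x_1r,x_2r,t$. Let $Q$ be any lift, and write $K=K^Q_{\ell,m}$.

\no{3.2} {\it Reduction to the subspaces $V_\xi$.}

If $v=x\otimes y+wo\in V$, then $zm\otimes\ell z=\ell(x)m(y)\,(v-wo)$ and $Q(v,o)=0$. Therefore
\begin{equation}\label{onW}
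K(x\otimes y+wo)=\ell(x)\,m(y)\,f(x,y).
\end{equation}
In particular $K\ne0$ for every lift. We shall prove that
\begin{equation}\label{claim}
4\kappa=K\quad\text{on $V_\xi$, for each transversal $\xi$.}
\end{equation}

Let us see why this suffices. The hypersurface $\{\det z=0\}\subset V$ is the union of all the $V_\xi$, so it is the image of a vector bundle over $\PP(A^*)$. Hence it is irreducible, and the $V_\xi$ with $\xi$ transversal fill a dense subset of it. It is not a hyperplane, since it contains the cone over $W_X$. So the cubic $\det z$ is irreducible on $V$, and (\ref{claim}) gives $4\kappa=K+\gamma\det z$ for some $\gamma\in\CC$.

Take coordinates with $\ell=x_0$ and $m=y_0$. Expansion of the determinant along the first row and column shows that adding the minor $z_{11}z_{22}-z_{12}z_{21}$ to the quadratic form of $Q$ changes $K$ into $K-\det z$. Thus $4\kappa=K$ for a suitable lift. In particular $\kappa\ne0$, and the theorem follows from (2.4).

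\no{3.3} {\it The computation of $\kappa$.}

Let $\xi$ be transversal. A unimodular change of the coordinates $x_i$ affects neither the identification $\omega_\Delta=\OO_\Delta(3)$ nor $\kappa$. So we may assume that $\xi=x_2$, and that the six points of $\Delta$ on this line are
$$a_i=(1,u_i,0),\qquad i=1,\dots,6.$$
A prime will denote $\partial/\partial x_1$. Then $\Delta'(a_i)\ne0$, and $x_2$ is a local coordinate on $\Delta$ at $a_i$.

Choose a point $q_i$ above $a_i$. Let $\varphi=\gamma_i/x_2$ at $q_i$ and $\varphi=-\gamma_i/x_2$ at $\sigma q_i$, where $\gamma_i\in\CC$. Then $\varphi$ represents
$$v=\sum_i v_i,\qquad v_i=a_i\otimes b_i+w_io,\qquad (b_i,w_i)=\frac{2\gamma_i}{\Delta'(a_i)}\,n(q_i).$$
By (\ref{six}), each $v\in V_\xi$ arises in this way. Put
$$\ell_i=\ell(a_i),\qquad m_i=m(b_i),\qquad d_i=F'(a_i,b_i,w_i).$$
Since ${}^tnM'n=\operatorname{tr}(M'\operatorname{adj}M)=\Delta'$, we have $d_i=4\gamma_i^2/\Delta'(a_i)$. So for each quadratic form $\psi$ on $A$,
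\begin{equation}\label{res}
\sum\Res(\varphi^2x_2\psi\,\varpi)=\sum_i\frac{2\gamma_i^2\,\psi(a_i)}{\Delta'(a_i)}=\frac12\sum_i\psi(a_i)\,d_i.
\end{equation}

The values of $x_0m$ and $x_1m$ on $v$ are $\mu_0=\sum m_j$ and $\mu_1=\sum u_jm_j$. By (1.1.3), $x_0m$ does not vanish identically on $V_\xi$. Since (\ref{claim}) is a polynomial identity, we may assume that $\mu_0\ne0$. Put $\xi_1=x_1-(\mu_1/\mu_0)x_0$.

In the basis $x_0r,\ \xi_1r,\ x_2r,\ t$, the only non-zero entry of $\Omega_1(v)$ above the diagonal is $\Omega_1(v)(x_0r,t)=\mu_0$. Therefore
$$\kappa(v)=\mu_0\,\Omega_2(v)(\xi_1r,x_2r)=-\mu_0\,\Omega_2(v)(x_2r,\xi_1r).$$
Both $x_2r$ and $\xi_1r$ lie in $\ker\Omega_1(v)$, and $\varphi x_2r$ is holomorphic. Apply (1.4.1)(ii), and then (\ref{res}) with $\psi=\xi_1\ell$. We obtain
\begin{equation}\label{kappa}
4\kappa(v)=-\mu_0\sum_i\xi_1(a_i)\,\ell_id_i=\sum_{i,j}(u_j-u_i)\,\ell_i\,m_j\,d_i.
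\end{equation}

\no{3.4} {\it The computation of $K$.}

Keep the same $v$. Let $e_1=(0,1,0)\in A$ and $\beta_{ki}=Q(v_k,\,e_1\otimes b_i)$. Since $a_j=a_k+(u_j-u_k)e_1$, formula (\ref{orth}) gives
$$Q(v_k,\,a_j\otimes b_i)=(u_j-u_k)\beta_{ki},\qquad Q(v_k,v_i)=(u_i-u_k)\beta_{ki}.$$
As $Q$ is symmetric, $\beta_{ki}=-\beta_{ik}$ for $k\ne i$. Differentiation of the identity which defines a lift gives $2\beta_{ii}=d_i$.

Now $zm=\sum m_ja_j$, $\ \ell z=\sum\ell_ib_i$ and $\ell zm=\sum\ell_jm_j$. Hence
$$K(v)=\sum_jm_j\sum_{k,i}\beta_{ki}\,E_j(k,i),\qquad E_j(k,i)=2\ell_i(u_j-u_k)-\ell_j(u_i-u_k).$$
Since $\ell_i$ is an affine function of $u_i$,
$$E_j(k,i)-E_j(i,k)=2\big[\ell_i(u_j-u_k)+\ell_j(u_k-u_i)+\ell_k(u_i-u_j)\big]=0.$$
So the terms with $k\ne i$ cancel in pairs. The remaining terms give
$$K(v)=\sum_{i,j}(u_j-u_i)\,\ell_i\,m_j\,d_i.$$
Comparison with (\ref{kappa}) proves (\ref{claim}), and with it Theorem 3.1.\qed

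\sect{4. The 5-planes in a tangent cone}

\no{4.0}
Fix non-zero $\ell,m$ and a lift $Q$. Put $K=K^Q_{\ell,m}$ and $V_0=V_\ell\cap V^m$. Call a 6-dimensional subspace $U\subset V$ {\it distinguished} for the cubic $K$ if $K$ vanishes on $U$, and $U$ is spanned by singular points of the hypersurface $\{K=0\}\subset V$.

Let $v_0\in V_0$, $\ v_1=z_1+w_1o\in V_\ell$ and $v_2=z_2+w_2o\in V^m$. Put $x=z_1m\in A$ and $y=\ell z_2\in B$. Then $\ell(x)=m(y)=0$, and
\begin{equation}\label{hyp}
K(v_0+\lambda_1v_1+\lambda_2v_2)=2\lambda_1\lambda_2\,Q(v_0+\lambda_1v_1+\lambda_2v_2,\ x\otimes y).
\end{equation}

\no{4.1} {\bf Lemma.}
{\sl If $x\ne0$ and $y\ne0$, the linear form $Q(\cdot,x\otimes y)$ does not vanish identically on $V_0+\CC v_1+\CC v_2$.}

\pf
This subspace consists of the $v\in V$ with $zm\in\CC x$ and $\ell z\in\CC y$. So it contains $V\cap{\cal T}$, where ${\cal T}=x\otimes B+A\otimes y+\CC o$. Suppose that the form vanishes there. Since $V$ is the kernel of $Q(\cdot,o)$, there is a $w\in\CC$ with $Q({\cal T},\,x\otimes y+wo)=0$. Then $(x,y,w)$ is a critical point of $F$, contrary to (1.1.1)(*).\qed

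\no{4.2} {\bf Proposition.}
{\sl
{\rm(i)} The singular points of $\{K=0\}$ lie in $V_\ell\cup V^m$. In particular they lie in a hyperplane.

{\rm(ii)} A distinguished subspace is equal to $V_\ell$ or to $V^m$.

{\rm(iii)} If $\ell$ is transversal, then $V_\ell$ is distinguished.}

\pf
(i). First consider the chart $\ell zm=1$, in coordinates with $\ell=x_0$ and $m=y_0$. Write uniquely $z=x\otimes y+R$, where $x_0=y_0=1$ and the first row and column of $R$ are zero. Then $x_1,x_2,y_1,y_2,R,w$ are coordinates on the affine hyperplane $z_{00}=1$ of $(A\otimes B)\oplus\CC o$. On its intersection with $V$ we have
$$K=F(x,y,w)-Q(R,R).$$

In the ordinary case $V$ is given by $w=0$. At a singular point of $K$, the $R$-derivatives give $Q(R,R)=0$. Hence $f=df=0$ at $(x,y)$, which is impossible.

In the special case $V$ is given by $H:=h(x,y)+h(R)=0$. At a singular point, $d\big(F-Q(R,R)\big)=\lambda\,dH$ for some $\lambda$. The $w$-derivative gives $h(x,y)=0$, so $h(R)=0$. The $R$-derivatives give $-2Q(R,R)=\lambda h(R)=0$, so $f(x,y)=0$. The remaining derivatives give $df+(2w-\lambda)dh=0$. Thus $S$ is singular, which is impossible.

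Now let $v$ be a singular point with $\ell zm=0$, not in $V_\ell\cup V^m$. Then $v=v_1+v_2$ as in (4.0), with $x\ne0$ and $y\ne0$. Put $\alpha_i=Q(v_i,x\otimes y)$, and differentiate (\ref{hyp}) at $v$. We get
$$Q(V_0,x\otimes y)=0,\qquad 2\alpha_1+\alpha_2=\alpha_1+2\alpha_2=0.$$
This contradicts (4.1).

\smallskip
(ii). Let $U$ be distinguished. By (i), $U=(U\cap V_\ell)+(U\cap V^m)$. Put
$$U_0=U\cap V_0,\qquad A'=\{zm:v\in U\cap V_\ell\},\qquad B'=\{\ell z:v\in U\cap V^m\}.$$
Then $\dim U_0+\dim A'+\dim B'=6$. If $A'=0$, then $U=V^m$. If $B'=0$, then $U=V_\ell$.

Suppose that both are non-zero. Take non-zero $x\in A'$ and $y\in B'$, coming from $v_1\in U\cap V_\ell$ and $v_2\in U\cap V^m$. Since $K$ vanishes on $U$, formula (\ref{hyp}) shows that $Q(\cdot,x\otimes y)$ vanishes on $U_0+\CC v_1+\CC v_2$. Its vanishing on all of $V_0$ therefore amounts to
$$\dim V_0/U_0=\dim A'+\dim B'-2$$
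bilinear equations in $(x,y)$. This number is the dimension of $\PP(A')\times\PP(B')$, and $\OO(1,1)$ is ample. So the equations have a solution, contrary to (4.1).

\smallskip
(iii). The cubic $K$ vanishes on $V_\ell$ by its definition. Let $p=[a]$ be a point of $\Delta$ with $\ell(a)=0$, and let $v=a\otimes b+wo\in\Lambda_p$. The derivative of $K$ at $v$ in the direction $\dot z+\dot wo$ is
$$2\,m(b)\,Q(v,\,a\otimes\ell\dot z)-(\ell\dot zm)\,Q(v,v).$$
It is zero by (\ref{orth}). By (\ref{six}), these singular points span $V_\ell$.\qed

\sect{5. The Torelli theorem}

\no{5.1} {\it The reconstruction of $W_X$ and $T_X$.}

Let ${\cal D}\subset G(6,V)$ be the set of subspaces which are distinguished for the tangent cone at some triple point of $\Theta$. It depends only on $(J(X),\Theta)$. Put
$${\cal F}=\{V_\ell:[\ell]\in\PP(A^*)\},\qquad{\cal G}=\{V^m:[m]\in\PP(B^*)\}.$$
By (1.1.3), these are closed irreducible surfaces in $G(6,V)$. We have:

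\smallskip
{\bf (a).} {\sl ${\cal D}\subset{\cal F}\cup{\cal G}$, and ${\cal D}$ contains a dense open subset of ${\cal F}$.}

{\bf (b).} {\sl $W_X$ is the union of the spaces $\PP(U_1\cap U_2)$, for distinct $U_1,U_2\in{\cal F}$. The same is true for ${\cal G}$.}

{\bf (c).} {\sl The tangent cone at any triple point meets $W_X$ in the union of $T_X$ and a hyperplane section. So $T_X$ is the only component of this intersection which spans $\PP(V)$.}
\smallskip

Here (a) follows from (2.5), (3.1) and (4.2). Statement (b) holds because $z$ has rank $\le1$ exactly when it is killed by two independent forms $\ell$, or equally by two independent forms $m$. Statement (c) is formula (\ref{onW}).

\smallskip
Let $X'$ be a second Verra threefold, with a chosen first projection. We mark the objects attached to it by a prime. Let $\phi:J(X)\to J(X')$ be an isomorphism of principally polarized abelian varieties. It induces an isomorphism $P\to P'$ which takes $\Theta$ to $\Theta'$, and whose differential is everywhere $d\phi:V\to V'$.

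\no{5.2} {\bf Proposition.}
{\sl The map $d\phi$ takes ${\cal F}$ onto ${\cal F}'$ or onto ${\cal G}'$. It takes $W_X$ onto $W_{X'}$, and $T_X$ onto $T_{X'}$. In particular $X\cong X'$.}

\pf
Since $d\phi({\cal D})={\cal D}'$, (5.1)(a) shows that the irreducible surface $d\phi({\cal F})$ lies in ${\cal F}'\cup{\cal G}'$. So it is one of these two surfaces. Now (5.1)(b) gives $d\phi(W_X)=W_{X'}$, and then (5.1)(c) gives $d\phi(T_X)=T_{X'}$.

The variety $W_X$ is smooth exactly when $X$ is ordinary. So $X$ and $X'$ have the same type. If they are ordinary, then $X=T_X\cong T_{X'}=X'$. If they are special, projection from the vertices gives an isomorphism of pairs $(Y,S)\cong(Y',S')$. It lifts to the double coverings, because $\operatorname{Pic}Y$ has no torsion.\qed

\smallskip
It remains to compare $\phi$ with the isomorphism just obtained.

\no{5.3} {\bf Lemma.}
{\sl Let $\psi$ be an automorphism of $(J(X),\Theta)$ such that $z\circ d\psi=\lambda z$ for a scalar $\lambda$. Then $\psi=\pm1$.}

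\pf
Let $L$ be a triple point. Let $K=K^Q_{\ell,m}$ and $K_1=K^{Q_1}_{\ell_1,m_1}$ define the tangent cones at $L$ and at $\psi(L)$. Then $K_1\circ d\psi$ is proportional to $K$. By (\ref{onW}) and (1.1.3), the tensors $\ell_1\otimes m_1$ and $\ell\otimes m$ are proportional. Rescale so that $\ell_1=\ell$ and $m_1=m$. Then (\ref{onW}) gives $K_1\circ d\psi=\lambda^3K$.

In the ordinary case $d\psi=\lambda$. In the special case $d\psi(o)=\lambda_0o$ for some $\lambda_0$. Both $K$ and $K_1$ have the non-zero derivative $2h(zm,\ell z)$ in the direction $o$. Hence $\lambda_0\lambda^2=\lambda^3$. So $\lambda$ is the only eigenvalue of $d\psi$. Since $\psi$ has finite order, again $d\psi=\lambda$.

Let $[\ell]$ vary in a small ball of transversal lines, and let $L_\ell=N(\sum q_i(\ell))\in P$ be a holomorphic family as in (2.5). We have just seen that $\psi(L_\ell)$ gives the same line $\ell$. Hence
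$$\psi(L_\ell)=N\Big(\sum\sigma^{\nu_i}q_i(\ell)\Big),\qquad\nu_i\in\{0,1\}.$$
Each of the finitely many choices of $(\nu_i)$ is valid on a closed analytic subset of the ball. So one of them is valid on the whole ball.

The derivative of $L_\ell$ in a general direction is $\sum v_i$, where $0\ne v_i\in\Lambda_{\pi(q_i)}$ is the anti-invariant part of the contribution of $q_i$. Replacing $q_i$ by $\sigma q_i$ changes the sign of $v_i$. So $\lambda\sum v_i=\sum(-1)^{\nu_i}v_i$. By (\ref{six}), $\lambda=\pm1$.\qed

\no{5.4} {\bf Lemma.}
{\sl If $d\phi({\cal F})={\cal F}'$, then $\phi=\pm g_*$ for an isomorphism $g:X\to X'$ which takes the fibers of $p_1$ to the fibers of $p_1'$.}

\pf
Let $g$ be the isomorphism constructed in (5.2). Since $d\phi({\cal F})={\cal F}'$, it respects the first projections. So the underlying map of $W$, or of $Y$, is given by linear isomorphisms $g_A:A\to A'$ and $g_B:B\to B'$. By construction, $z'\circ d\phi$ is proportional to $(g_A\otimes g_B)\circ z$.

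The isomorphism $g$ takes lines in the fibers of $p_1$ to lines in the fibers of $p_1'$. It thus gives an isomorphism $\tD\to\tD'$, which induces $g_*$ by (1.3). The vector $y$ in (1.2.2) is defined in terms of these lines. So $y'$ pulls back to $g_By$ times a constant, and the constant is the same on all the components. Therefore $z'\circ dg_*$ is also proportional to $(g_A\otimes g_B)\circ z$. Apply (5.3) to $g_*^{-1}\phi$.\qed

\no{5.5} {\bf Lemma.}
{\sl Let $g\in\operatorname{Aut}X$ act as $\pm1$ on $J(X)$. Then $g$ is the identity, or $X$ is special and $g$ is the covering involution.}

\pf
The automorphism $g$ preserves or exchanges the two extremal contractions $p_1$ and $p_2$. So it induces an automorphism of $W$, and of $Y$ in the special case.

The bundle $T_W(-1,-1)$ has no non-zero sections on an ordinary $X$, nor on $Y$. Indeed, each of its two summands is negative on the general fiber of one of the projections.

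In the ordinary case we have $\Omega^3_W(X)=T_W(-1,-1)$ and $\omega_X(X)=\OO_X(1,1)$. So the sequence
$$0\to\Omega^2_X\to\Omega^3_W(X)|_X\to\omega_X(X)\to0$$
gives an equivariant injection $H^0(\OO_X(1,1))\to H^1(\Omega^2_X)$. Thus $g$ acts by a scalar on the sections of a very ample bundle, and $g=1$.

In the special case, the anti-invariant part of $H^1(\Omega^2_X)$ is $H^1(\Omega^2_Y(\log S)(-1,-1))$ (see [EV, 3.16]). Twist the sequence
$$0\to\Omega^2_Y(\log S)\to\Omega^2_Y(S)\to\omega_Y(2S)|_S\to0$$
by $\OO(-1,-1)$. Its middle term becomes $T_Y(-1,-1)$, which has no sections. So $H^0(\OO_S(1,1))$ injects equivariantly into $H^1(\Omega^2_X)$. Hence $g$ is the identity on $S$. It is then the identity on the span $\PP^7$ of $S$, and so on $Y$.\qed

\no{5.6} {\bf Theorem} (The global Torelli theorem for Verra threefolds).

{\sl Let $X$ and $X'$ be any smooth Verra threefolds, ordinary or special. If $(J(X),\Theta)\cong(J(X'),\Theta')$, then $X\cong X'$. Moreover, $g\mapsto g_*$ induces a bijection
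$$\Isom(X,X')\times\{\pm1\}\longrightarrow\Isom\big((J(X),\Theta),(J(X'),\Theta')\big)$$
if $X$ is ordinary, and a bijection
$$\Isom(X,X')\longrightarrow\Isom\big((J(X),\Theta),(J(X'),\Theta')\big)$$
if $X$ is special.}

\pf
The first assertion is (5.2).

Repeat the constructions for $X'$ with its second projection in place of the first. Let ${\cal F}''\subset G(6,T_0J(X'))$ be the family which replaces ${\cal F}'$. By (5.2), applied to the identity of $J(X')$, either ${\cal F}''={\cal F}'$ or ${\cal F}''={\cal G}'$. In the first case (5.4) gives an automorphism of $X'$ which exchanges the projections and acts as $\pm1$ on $J(X')$. This contradicts (5.5). So ${\cal F}''={\cal G}'$.

By (5.2), each $\phi$ therefore satisfies the hypothesis of (5.4) for one of the two projections of $X'$. Hence $\phi=\pm g_*$ for some $g$. In the special case the covering involution acts as $-1$, because $H^3(Y,{\bf Q})=0$; so the sign can be absorbed into $g$. This proves surjectivity. Injectivity follows from (5.5).\qed

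\sect{6. Birational types, and the Prym map on plane sextics}

\no{6.1} {\bf Corollary.}
{\sl Two birational smooth Verra threefolds are isomorphic.}

\pf
By [CG, \S3], the product of those indecomposable factors of $(J(X),\Theta)$ which are not jacobians of curves is a birational invariant. By (5.6), it suffices to show that $J(X)$ is indecomposable and is not a jacobian.

By (2.5) and (3.1), $\Theta$ has a triple point. By (4.2)(i), its tangent cone in $\PP^8$ is singular in dimension at most 5, so it is irreducible. Suppose that $\Theta=(\Theta_1\times J_2)+(J_1\times\Theta_2)$. Then the triple point comes from a triple point $a$ of one factor, say of $\Theta_1$. For $b\in\Theta_2$, the point $(a,b)$ has multiplicity at least 4, contrary to (3.1).

On a jacobian, the tangent cone at a triple point is given by the determinant of a $3\times3$ matrix of linear forms, of rank $\le1$ along the canonical curve [K]. So its singular locus lies in no hyperplane. By (4.2)(i), $J(X)$ is not a jacobian.\qed

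\no{6.2} {\bf Corollary.}
{\sl Let $\Delta$ be a smooth plane sextic, and let $\eta$ be a line bundle of order two on it with $H^0(\eta(1))=0$. Then $(\Delta,\eta)$ is a discriminant pair of a Verra threefold $X$. Each pair $(\Delta',\eta')$, with $\Delta'$ a smooth plane sextic and with the same polarized Prym variety, is isomorphic to one of the two discriminant pairs of $X$.}

\pf
By [B5, Theorem B], the sheaf $\eta(2)$ has a minimal resolution $0\to E^*(-2)\to E\to\eta(2)\to0$, with $E$ a sum of line bundles and with a symmetric matrix $M$. Duality gives $H^1(\eta(2))=0$. So $h^0(\eta(2))=3$, and $\eta(3)$ is 0-regular. Therefore $E=\OO^3\oplus\OO(-1)^k$. By minimality the $k\times k$ corner of $M$ is zero.

Let $H$ be the $3\times k$ block of linear forms in $M$. Suppose that $H(x)w=0$ with $x\ne0$ and $w\ne0$. Then $n=(0,w)$ satisfies $M(x)n=0$ and ${}^tn\,dM\,n=0$, so $\Delta$ is singular at $x$. Such a pair $(x,w)$ exists if $k\ge2$. It also exists if $k=1$ and the entries of $H$ are dependent.

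So either $k=0$, or $k=1$ and $H$ defines a bilinear form of rank 3. These are the two cases of (1.1.1). Condition (1.1.1)(*) holds, since a critical point of $F$ would give a singular point of $\Delta$ in the same way. Thus $M$ defines a Verra threefold $X$, and by (1.2.2) its first discriminant pair is $(\Delta,\eta)$.

If $H^0(\eta'(1))=0$, the second assertion now follows from (5.6). Suppose instead that $0\ne\tau\in H^0(\eta'(1))$. We work on the \'etale covering of $\Delta'$ defined by $\eta'$. The square of $\tau$ is a conic, and it is not a double line, since $\tau$ is anti-invariant. Write $\tau^2=l_0^2-l_1l_2$, with $l_0=0$ if the conic has rank 2. The matrix
$$\begin{pmatrix}l_1&l_0+\tau\\ l_0-\tau&l_2\end{pmatrix}$$
has rank $\le1$, and $\sigma$ transposes it. It could vanish only above the vertex of a conic of rank 2. But each of the two lines meets $\Delta'$ with even multiplicity away from the vertex, hence also at the vertex. As $\Delta'$ is smooth, the vertex is not on $\Delta'$.

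So the matrix has the form $(r_ir_j^\sigma)$, for two sections $r_1,r_2$ of a line bundle $R$ with $\Nm R=\OO(1)$. The ratio $r_2/r_1$ is not invariant, so $A^*r_1\cap A^*r_2=0$. Thus $L=N\otimes R$ has norm $\omega_{\Delta'}$ and $h^0(L)\ge6$. If $h^0(L)$ is odd, replace $L$ by $L(q-\sigma q)$. We obtain a point of the theta divisor with $h^0\ge6$.

The proof of (1.4.1) applies to this covering as well. So either this point has multiplicity at least 4, or its tangent cone is the $6\times6$ Pfaffian $\Pf\Omega_1$. In the second case the cone is singular along the Prym-canonical curve, because $\Omega_1$ has rank $\le2$ there, and this curve spans $\PP^8$. By (3.1) and (4.2)(i), neither case occurs on $J(X)$.\qed

\sect{References}
{\small
\begin{list}{}{\leftmargin=1.5cm\labelwidth=1.3cm\itemsep=0pt}
\item[{[B1]}] A. Beauville, Vari\'et\'es de Prym et jacobiennes interm\'ediaires, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).
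\item[{[B2]}] A. Beauville, Prym varieties and the Schottky problem, Invent. Math. 41 (1977).
\item[{[B3]}] A. Beauville, Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym, Compositio Math. 45 (1982).
\item[{[B4]}] A. Beauville, Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans $\PP^4$, Lecture Notes in Math. 947 (1982).
\item[{[B5]}] A. Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000).
\item[{[CG]}] H. Clemens, P. Griffiths, The intermediate Jacobian of the cubic threefold, Ann. of Math. 95 (1972).
\item[{[CM]}] S. Casalaina-Martin, Singularities of the Prym theta divisor, Ann. of Math. 170 (2009).
\item[{[CMF]}] S. Casalaina-Martin, R. Friedman, Cubic threefolds and abelian varieties of dimension five, J. Algebraic Geom. 14 (2005).
\item[{[De]}] O. Debarre, Le th\'eor\`eme de Torelli pour les intersections de trois quadriques, Invent. Math. 95 (1989).
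\item[{[DIM]}] O. Debarre, A. Iliev, L. Manivel, On nodal prime Fano threefolds of degree 10, arXiv:1004.4724.
\item[{[EV]}] H. Esnault, E. Viehweg, Lectures on vanishing theorems, Birkh\"auser, 1992.
\item[{[GRZ]}] K. Grzelakowski, M. Rampazzo, S. Zhang, Categorical resolutions and birational geometry of nodal Gushel--Mukai varieties, arXiv:2602.14109.
\item[{[I]}] A. Iliev, The theta divisor of the bidegree (2,2) threefold in $\PP^2\times\PP^2$, arXiv:alg-geom/9402001 (whose numbering we follow); Pacific J. Math. 180 (1997).
\item[{[JM]}] A. Jacovskis, R. Meinsma, Categorical Torelli theorems for higher Picard rank Fano double covers, arXiv:2604.12453.
\item[{[K]}] G. Kempf, On the geometry of a theorem of Riemann, Ann. of Math. 98 (1973).
\item[{[M1]}] D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\item[{[M2]}] D. Mumford, Prym varieties I, in: Contributions to Analysis, Academic Press, 1974.
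\item[{[MM]}] S. Mori, S. Mukai, Classification of Fano 3-folds with $B_2\ge2$, Manuscripta Math. 36 (1981).
\item[{[SV1]}] R. Smith, R. Varley, A necessary and sufficient condition for Riemann's singularity theorem to hold on a Prym theta divisor, Compositio Math. 140 (2004).
\item[{[SV2]}] R. Smith, R. Varley, The Pfaffian structure defining a Prym theta divisor, Contemp. Math. 397 (2006).
\item[{[Ve]}] A. Verra, The Prym map has degree two on plane sextics, in: The Fano Conference, Univ. Torino, 2004.
\end{list}}
\end{document}
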